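# Splittings of topological modular forms with level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Meier–Ozornova splitting conjecture for $\mathrm{TMF}_0(n)$, for all $n$, at both primes 2 and 3, with explicit multiplicities. More generally, we decompose the $p$-local TMF-module of every finite étale cover of the moduli stack of elliptic curves. The compactified form of the conjecture is false, first for $n=91$. We determine $\mathrm{Tmf}_0(n)_{(3)}$ for all $n$ and find that exactly one new indecomposable module is needed. We also classify all vector bundles on the 3-local moduli stack of elliptic curves.

## 1. Introduction

Meier and Ozornova [MO] proved the 3-local splitting
$$\mathrm{TMF}_0(7)\simeq \mathrm{TMF}\oplus\Sigma^{36}\mathrm{TMF}\oplus \mathrm{TMF}_1(2)\oplus\Sigma^4\mathrm{TMF}_1(2)$$
and a compactified analogue. The shift 36 is due to Olbermann. In Conjecture 1.8 and the paragraph after it, they proposed the following.

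- **(I)** 3-locally, $\mathrm{TMF}_0(n)$ is a sum of shifts of $\mathrm{TMF}$ and $\mathrm{TMF}_1(2)$.
- **(II)** 2-locally, it is a sum of shifts of $\mathrm{TMF}_1(3)$, $\mathrm{TMF}_0(3)$ and $\mathrm{TMF}_0(5)$.
- **(III)** 3-locally, $\mathrm{Tmf}_0(n)$ is a sum of shifts of $\mathrm{Tmf}_1(2)$ and invertible modules, provided $H^1(\overline{\mathcal M}_0(n),\omega)$ has no 3-torsion.

To my knowledge, the best general results are those of Meier [M2, M3]. They cover $\Gamma_1(n)$ and $\Gamma(n)$, and they cover $\Gamma_0(n)$ when $3\nmid\varphi(n)$ (at 3) or $4\nmid\varphi(n)$ (at 2). They require either completion or a condition on forms of weight one. At primes $p\ge5$ all these TMF-modules are free, by [M1, Theorem A].

Fix $p\in\{2,3\}$ and localize everything at $p$. Let $\mathcal M\subset\overline{\mathcal M}$ be the moduli stack of elliptic curves and its compactification. Write $T=\mathrm{TMF}$, $T_i(n)=\mathrm{TMF}_i(n)$, and $T(Y)=\mathcal O^{top}(Y)$ for a finite étale cover $Y\to\mathcal M$.

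Let $x$ be the supersingular curve over $\overline{\mathbb F}_p$. Its automorphism group $G$ is $SL_2(\mathbb F_3)$ for $p=2$ and $C_3\rtimes C_4$ for $p=3$. The fibre $Y_x$ is a finite $G$-set. For $d\mid12$ prime to $p$, let $\mathcal K_d\to\mathcal M$ be the cover classifying $d$-th roots of $\Delta$ in $\omega^{12/d}$.

**Theorem A.** *For finite étale covers $Y,Y'$ of $\mathcal M$, the $T$-modules $T(Y)$ and $T(Y')$ are equivalent if and only if $Y_x\cong Y'_x$ as $G$-sets. If $Y_x=\coprod_i G/H_i$, then $T(Y)\simeq\bigoplus_i T(Y_{H_i})$, as given in the following table. Products are over $\mathcal M$.*

| $p$ | $H$ | $Y_H$ | $T(Y_H)$ |
|---|---|---|---|
| 3 | $G$ | $\mathcal M$ | $T$ |
| 3 | $C_6$ | $\mathcal K_2$ | $T\oplus\Sigma^{36}T$ |
| 3 | $C_3$ | $\mathcal K_4$ | $\bigoplus_{i=0}^3\Sigma^{18i}T$ |
| 3 | $C_4$ | $\mathcal M_1(2)$ | $T_1(2)$ |
| 3 | $C_2$ | $\mathcal M_1(2)\times\mathcal K_2$ | $T_1(2)\oplus\Sigma^4T_1(2)$ |
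| 3 | $1$ | $\mathcal M_1(2)\times\mathcal K_4$ | $\bigoplus_{i=0}^3\Sigma^{2i}T_1(2)$ |
| 2 | $G$ | $\mathcal M$ | $T$ |
| 2 | $Q_8$ | $\mathcal K_3$ | $\bigoplus_{i=0}^2\Sigma^{64i}T$ |
| 2 | $C_6$ | $\mathcal M_0(3)$ | $T_0(3)$ |
| 2 | $C_4$ | $\mathcal M_0(5)$ | $T_0(5)$ |
| 2 | $C_2$ | $\mathcal M_0(3)\times\mathcal K_3$ | $\bigoplus_{i=0}^2\Sigma^{16i}T_0(3)$ |
| 2 | $C_3$ | $\mathcal M_1(3)$ | $T_1(3)$ |
| 2 | $1$ | $\mathcal M_1(3)\times\mathcal K_3$ | $\bigoplus_{i=0}^2\Sigma^{2i}T_1(3)$ |

No completion is needed, and $Y$ need not be a congruence cover.

Now let $n\ge2$ be prime to $p$, and put $\psi=[SL_2(\mathbb Z):\Gamma_0(n)]$. Let $\nu_2$ and $\nu_3$ be the numbers of roots of $X^2+1$ and $X^2+X+1$ in $\mathbb Z/n$. These count the elliptic points of $X_0(n)$. If $X_0(n)$ has genus $g$ and $c$ cusps, then
$$\psi=12(g-1)+3\nu_2+4\nu_3+6c.\tag{1}$$

**Theorem B.** *Statements (I) and (II) hold. At $p=3$, with $m=(\psi-3\nu_2-\nu_3)/6$,*
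$$T_0(n)\simeq (T\oplus\Sigma^{36}T)^{\oplus\nu_3/2}\oplus T_1(2)^{\oplus(\nu_2+m)}\oplus\Sigma^4T_1(2)^{\oplus m}.$$
*At $p=2$, with $m=(\psi-3\nu_2-4\nu_3)/12$,*
$$T_0(n)\simeq T_0(5)^{\oplus\nu_2/2}\oplus T_0(3)^{\oplus(\nu_3+m)}\oplus\Sigma^{16}T_0(3)^{\oplus m}\oplus\Sigma^{32}T_0(3)^{\oplus m}.$$

The homotopy groups of the summands are known [Ba, MR, BO]. So this determines the $p$-local homotopy groups of every $\mathrm{TMF}_0(n)$.

For the compactified spectra of Hill and Lawson [HL], take $p=3$. Let $L$ be the invertible Tmf-module of [MO, Appendix B]. Its zeroth homotopy sheaf is $\omega^{-6}$, and it restricts to $\Sigma^{36}T$ on $\mathcal M$. A generator of $\pi_{-13}\mathrm{Tmf}_1(2)\cong\mathbb Z_{(3)}$ defines a module
$$W=\operatorname{cofib}\big(\Sigma^{-1}\mathrm{Tmf}\to\Sigma^{12}\mathrm{Tmf}_1(2)\big).$$

**Theorem C.** *Let $p=3$, $s=\nu_3/2$ and $J=\mathrm{Tmf}_1(2)$. If $s=0$, then*
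$$\mathrm{Tmf}_0(n)\simeq J\oplus\Sigma^4J^{\oplus(g+c-2)}\oplus\Sigma^8J^{\oplus(2g+c+\nu_2-3)}\oplus\Sigma^{12}J^{\oplus g}.$$
*If $s\geq1$, then*
$$\mathrm{Tmf}_0(n)\simeq \mathrm{Tmf}\oplus L^{\oplus s}\oplus W^{\oplus(s-1)}\oplus\Sigma^4J^{\oplus(g+c-1)}\oplus\Sigma^8J^{\oplus(2g+c+\nu_2+s-2)}\oplus\Sigma^{12}J^{\oplus g}.$$
*The module $W$ is indecomposable, and the following are equivalent:*

1. *$\mathrm{Tmf}_0(n)$ is a sum of shifts of $J$ and invertible modules;*
2. *the map $\mathcal M_0(n)_{cub}\to\mathcal M_{cub}$ of [MO] is flat over $\mathbb Z_{(3)}$;*
3. *$\nu_3\le2$.*

The hypothesis of (III) always holds, because the automorphism $-1$ acts on $\omega$ by $-1$, so $2$ kills its cohomology. Hence (III) fails exactly when $n$ has at least two distinct prime factors and all its prime factors are $1$ mod $3$. The first case is $n=91$. The flatness question in (2) was left open in [MO, §5.3].

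Meier classified the iterated extensions of line bundles on $\mathcal M$ at $p=3$, and asked whether every vector bundle is of this form [M1, Question 1.4]. The answer is yes. Let $E_\alpha$ be the nonsplit extension of $\omega^{-2}$ by $\mathcal O$, and let $f:\mathcal M_1(2)\to\mathcal M$ be the forgetful map.

**Theorem D.** *At $p=3$, every vector bundle on $\mathcal M$ is a direct sum of bundles $\omega^k$, $E_\alpha\otimes\omega^k$ and $f_*\mathcal O\otimes\omega^k$.*

Theorems A and D rest on a patching argument over the $j$-line. It is modelled on the idelic description of modules over orders and on Horrocks's work on polynomial rings. Theorem C uses a tilting argument in the spirit of Geigle and Lenzing's work on weighted projective lines.

## 2. Notation and known facts

Put
$$R=\mathbb Z_{(p)},\quad A=R[j],\quad \mathfrak m=(p,j),\quad\delta=j(j-1728),\quad B=A[1/\delta].$$
Since $p\mid1728$, the only maximal ideal containing $\delta$ is $\mathfrak m$. Let $\kappa:\overline{\mathcal M}\to\mathbb P^1_R$ be the coarse moduli map. For an $A$-algebra $A'$, a subscript $A'$ denotes base change over $\operatorname{Spec}A$. We use the following facts.

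**(F1)** [DR; MO] Over the strict henselization of $A$ at $\mathfrak m$, the stack $\mathcal M$ is $[\operatorname{Spec}S/G]$ with $S$ strictly henselian. Its finite étale covers there are classified by their fibres at $x$, as $G$-sets. Also $\mathcal M_B\simeq\operatorname{Spec}B\times BC_2$, with $C_2=\{\pm1\}$.

**(F2)** [MM] Global sections identify quasi-coherent $\mathcal O^{top}$-modules on $\mathcal M$ and $\overline{\mathcal M}$ with modules over TMF and Tmf, compatibly with tensor products. The descent spectral sequences have horizontal vanishing lines at a finite page. We write $\underline\pi_0M$ for the zeroth homotopy sheaf of a module $M$.

**(F3)** [Ba; BR] We have $\pi_0T=A$. The class $\Delta^\mu$ lifts to a unit of $\pi_*T$, where $\mu=8$ for $p=2$ and $\mu=3$ for $p=3$. For $p=3$, the map $\pi_{36}T\to H^0(\mathcal M,\omega^{18})$ is onto.

**(F4)** [M3; MR; HM] At $p=3$, we have $\pi_*T_1(2)=R[b_2,b_4,\Delta^{-1}]$, for the curve $y^2=x^3+b_2x^2+b_4x$. At $p=2$, we have $\pi_*T_1(3)=R[a_1,a_3,\Delta^{-1}]$, for the curve $y^2+a_1xy+a_3y=x^3$. The spectra $T_1(2)$, $T_1(3)$, $T_0(3)$ have periods $8$, $6$, $48$. The classes $a_i$ lift to $\pi^{C_2}_{i\rho}$ of the cofree $C_2$-spectrum $T_1(3)$, whose fixed points are $T_0(3)$.

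We record three consequences.

First, morphism groups between compact $T$-modules are finitely generated over $A$. This follows from (F2) and the coherence of $R^i\kappa_*$.

Second, an étale $A$-algebra $A'$ lifts uniquely to an étale $T$-algebra $T'$ [Lu, 7.5.0.6]. By this uniqueness and (F2), $\mathcal O^{top}(Y_{A'})=T(Y)\otimes_TT'$. For compact $M$ we have
$$[M\otimes_TT',N\otimes_TT']_{T'}=[M,N]_T\otimes_AA'.\tag{2}$$

Third, a finite étale map $Y'\to Y$ has a trace $T(Y')\to T(Y)$, defined by dualizability. It induces the usual trace on homotopy sheaves; see [MO, §8].

## 3. Patching over the $j$-line

Let $\mathcal C$ be an $A$-linear additive category with finitely generated morphism modules. Define $\mathcal C_{A'}$ by tensoring the morphism modules with $A'$, and put $\mathcal C_{\mathfrak m}=\mathcal C_{A_{\mathfrak m}}$.

**Lemma 3.1.** *If $M\cong N$ in $\mathcal C_k$ for a finite field extension $k$ of $A/\mathfrak m$, then $M\cong N$ in $\mathcal C_{\mathfrak m}$.*

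*Proof.* The two objects define projective modules over the finite-dimensional algebra $\operatorname{End}(M\oplus N)/\mathfrak m$. These are isomorphic by the Noether–Deuring theorem. So there are maps $M\rightleftarrows N$ that are mutually inverse modulo $\mathfrak m$. By Nakayama's lemma, both composites are invertible in $\mathcal C_{\mathfrak m}$. ∎

Let $Z$ be either $A$ or
$$A[C_2]=\{(u,v)\in A^2:u-v\in2A\},$$
and put $D=Z_{\mathfrak m}[1/\delta]$. Call the case $p=2$, $Z=A[C_2]$ *exceptional*.

**Lemma 3.2.**

(a) *Finitely generated projective $Z[1/\delta]$-modules of constant rank are free.*

(b) *$D^\times=Z_{\mathfrak m}^\times\cdot Z[1/\delta]^\times$.*

(c) *$SL_r(D)$ is generated by elementary matrices, assuming $r\ge3$ in the exceptional case.*

*Proof.* First let $Z=A$. A projective $B$-module extends to a reflexive $A$-module. This is projective because $A$ is regular of dimension two, and free by Seshadri's theorem [Se]. This proves (a), and (b) follows from unique factorization.

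For (c), it suffices to show that $A_{\mathfrak m}[1/j]$ is Euclidean, since $D$ is a localization of it. For $a\in A_{\mathfrak m}\setminus(j)$, define the size of $j^ia$ to be the $p$-adic valuation of $a\bmod j\in R$. Suppose $a\in A_{\mathfrak m}$ is not divisible by $b\in A_{\mathfrak m}\setminus(j)$. By Krull's intersection theorem there is a largest $i$ with $a\in(b,j^i)$. Write $a=qb+j^ia'$. Then $a'\notin(b,j)$, so $j^ia'$ has smaller size than $b$.

For $p=3$ we have $A[C_2]=A\times A$. Only the exceptional case remains.

(a) The map $GL_r(B)\to GL_r(B/2)$ is onto, since $B/2=\mathbb F_2[j^{\pm1}]$ is Euclidean with unit group $j^{\mathbb Z}$. Apply Milnor patching [Mi, §2] to $B\times_{B/2}B$.

(b) Write a unit as $(j^a(j-1728)^bu,\ j^{a'}(j-1728)^{b'}v)$ with $u,v\in A_{\mathfrak m}^\times$. The congruence modulo 2 forces $a+b=a'+b'$ and $u\equiv v$.

(c) Put $D_0=A_{\mathfrak m}[1/\delta]$, so that $D=D_0\times_{\mathbb F_2(j)}D_0$. There is an exact sequence [Mi, Theorem 6.4]
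$$K_2(D_0)^2\to K_2(\mathbb F_2(j))\to K_1(D)\to K_1(D_0)^2.$$
The first map is onto, because $K_2$ of a field is generated by symbols and $D_0^\times\to\mathbb F_2(j)^\times$ is onto. Hence $SK_1(D)=0$. Since $D$ is noetherian of dimension one, Bass–Vaserstein stability identifies $SL_r(D)/\mathrm E_r(D)$ with $SK_1(D)$ for $r\geq3$. ∎

**Proposition 3.3.** *Suppose $M\cong N$ in both $\mathcal C_{\mathfrak m}$ and $\mathcal C_B$. Suppose $\operatorname{End}_{\mathcal C_B}(N)\cong \mathrm{Mat}_r(Z[1/\delta])$ as a $B$-algebra, with $r\ge3$ in the exceptional case. Let $U\subset GL_r(D)$ be the image of $\operatorname{Aut}_{\mathcal C_{\mathfrak m}}(N)$. Then $U\supset1+\delta^l\mathrm{Mat}_r(Z_{\mathfrak m})$ for some $l\geq 1$. If moreover*
$$Z_{\mathfrak m}^\times\subset Z^\times\cdot\det U,\tag{3}$$
*then $M\cong N$ in $\mathcal C$.*

*Proof.* The image of $\operatorname{End}(N)_{\mathfrak m}$ contains $\delta^{l-1}\mathrm{Mat}_r(Z_{\mathfrak m})$ for some $l$. Every element of $1+\delta\operatorname{End}(N)_{\mathfrak m}$ is a unit. This proves the first assertion.

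Topologize $GL_r(D)$ by the subgroups $1+\delta^i\mathrm{Mat}_r(Z_{\mathfrak m})$. Then $U$ is an open subgroup. Put $\Gamma=GL_r(Z[1/\delta])$.

Since $Z/\delta^i=Z_{\mathfrak m}/\delta^i$, the ring $Z[1/\delta]$ is dense in $D$. So the closure $\overline\Gamma$ contains all elementary matrices, and hence $SL_r(D)$. Lemma 3.2(b) and (3) now give $GL_r(D)=U\overline\Gamma$. This equals $U\Gamma$ because $U$ is open.

Choose isomorphisms $u:M\to N$ in $\mathcal C_{\mathfrak m}$ and $v:M\to N$ in $\mathcal C_B$. Factoring $uv^{-1}$ in $U\Gamma$, we can modify them to agree over $A_{\mathfrak m}[1/\delta]$. For any $A$-module $H$,
$$H=H_{\mathfrak m}\times_{H_{\mathfrak m}[1/\delta]}H[1/\delta],$$
because $(a,\delta)=A$ for every $a\notin\mathfrak m$. Therefore $u$ and $v$ glue, and so do their inverses. ∎

We will verify (3) using the following observation.

**Rank-one automorphisms.** Suppose $\iota:I\to N$ and $\tau:N\to I$ in $\mathcal C_{\mathfrak m}$ satisfy $\tau\iota=b\in\mathfrak mA_{\mathfrak m}$. For $a\in A_{\mathfrak m}$, the map $1+a\iota\tau$ has inverse $1-a(1+ab)^{-1}\iota\tau$. If $I$ is a line bundle or an even shift of $T$, its determinant on the generic fibre is $1+ab$.

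For $j_0\in pR$ we have $A_{\mathfrak m}^\times=R^\times(1+(j-j_0)A_{\mathfrak m})$. So when $Z=A$, condition (3) holds as soon as $j-j_0:I\to I$ factors through $N$ in $\mathcal C_{\mathfrak m}$.

## 4. Proofs of Theorems A and B

### 4.1. The table

The table lists all subgroups of $G$ up to conjugacy. We first check that $(Y_H)_x=G/H$.

The group $G$ acts on $\omega_x$ through $\mu_4$ with kernel $C_3$ if $p=3$, and through $\mu_3$ with kernel $Q_8$ if $p=2$. This gives the fibres of the $\mathcal K_d$.

For $p=3$, the group permutes the three points of order two on $y^2=x^3-x$ transitively. For $p=2$, it acts on the 3-torsion as $SL_2(\mathbb F_3)$. This gives the fibres of $\mathcal M_1(2)$, $\mathcal M_1(3)$ and $\mathcal M_0(3)$.

For $p=2$, the stabilizer of a line in the 5-torsion embeds in $\mathbb F_5^\times$. Since there are six lines, they form one orbit $G/C_4$. The remaining fibres are products of these.

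Next we compute the modules. Let $z$ be the tautological root of $\Delta$ on $\mathcal K_d$, and put $w=z^\mu$. Then $w^d=\Delta^\mu$ is an invertible permanent cycle. Since $d$ is a unit, the Leibniz rule shows page by page that $w$ is a permanent cycle.

As $\gcd(\mu,d)=1$, the powers $1,w,\dots,w^{d-1}$ form a basis on homotopy sheaves. Hence
$$T(\mathcal K_d)\simeq\bigoplus_{i=0}^{d-1}\Sigma^{24\mu i/d}T.$$
The other entries follow from $T(Y\times Y')\simeq T(Y)\otimes_TT(Y')$ and the periodicities in (F4).

### 4.2. Traces

**Lemma 4.1.** *Put $j_0=768$ for $p=3$ and $j_0=756$ for $p=2$. If $-1\in H$, then $j-j_0:T\to T$ factors through $T(Y_H)$ after localization at $\mathfrak m$.*

*Proof.* For $p=3$, the unit $t=b_2^2/b_4-4\in\pi_0T_1(2)$ satisfies $j=256(t+1)^3/t$. So $256/t$ has trace $j-768$.

For $p=2$, put $t=a_1^3/a_3-27$. Then $j=(t+27)(t+3)^3/t$, that is,
$$t^4+36t^3+270t^2+(756-j)t+729=0.\tag{4}$$
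So the trace of $729/t$ from $\mathcal M_0(3)$ is $j-756$. By (F4), the element $1/t=a_3/(a_1^3-27a_3)$ lifts to $\pi_0T_0(3)$. Here we use that a class in a cofree equivariant ring is invertible if its underlying class is.

By the table, this settles every case except $p=2$, $H=C_4$. For that case, let $I\subset A$ be the image of the trace on $\pi_0T_0(5)$.

The fibre of $\mathcal M_0(5)\times\mathcal M_0(3)$ is two copies of $G/C_2$. By (F1), over some étale neighbourhood $A'$ of $\mathfrak m$ this cover has an open and closed piece of degree 3 over $\mathcal M_0(3)_{A'}$. Let $\epsilon$ be the corresponding idempotent in $\pi_0$.

Computed through $\mathcal M_0(3)$, the trace of $729\epsilon/t$ is $3(j-756)$. Computed through $\mathcal M_0(5)$, it lies in $IA'$. By faithful flatness of the local rings, $j-756\in IA_{\mathfrak m}$. ∎

### 4.3. Proof of Theorem A

To prove the decomposition, we may assume $Y$ is connected. Write $Y_x=\coprod G/H_i$, and put
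$$Y^\circ=\coprod Y_{H_i},\qquad M=T(Y),\qquad N=T(Y^\circ).$$
We apply Proposition 3.3 in the homotopy category $\mathcal C$ of compact $T$-modules.

By (F1), the covers $Y$ and $Y^\circ$ are isomorphic over an étale neighbourhood of $\mathfrak m$. By (2) and Lemma 3.1, $M\cong N$ in $\mathcal C_{\mathfrak m}$.

The automorphism $-1$ defines an involution of $Y$ over $\mathcal M$. Since $Y$ is connected, this involution is trivial or free. The same alternative holds for $Y^\circ$, because it can be read off from the fibre at $x$.

**Case 1: $-1$ acts trivially.** Take $Z=A$. We have $Y_B=\mathcal M_{B'}$ for a finite étale $B$-algebra $B'$. By Lemma 3.2(a), $B'$ is a free $B$-module, so $M[1/\delta]$ is free over $T[1/\delta]$ on generators of degree zero. The same holds for $N$, with the same rank. Lemma 4.1 and the rank-one automorphisms give (3).

**Case 2: $-1$ acts freely.** Take $Z=A[C_2]$. Let $P$ be the value of $\mathcal O^{top}$ on the double cover $\operatorname{Spec}B\to\mathcal M_B$. Quasi-coherent sheaves on $\mathcal M_B$ are $B[C_2]$-modules, and $\underline\pi_0P=B[C_2]$. Coinduced modules have no higher cohomology, so maps out of $P$ correspond bijectively to maps on $\underline\pi_0$.

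The cover $Y_B$ corresponds to a finite étale $B$-algebra $B'$ with free $C_2$-action. Then $B'$ is locally free of rank one over $(B')^{C_2}[C_2]$. So it is projective of constant rank over $B[C_2]$, and hence free. Thus
$$M[1/\delta]\simeq P^{\oplus r}\simeq N[1/\delta],\qquad r=\tfrac12\deg Y.$$
If $p=2$, then $r\geq4$.

It remains to check (3). The determinant is now the pair of determinants on the two eigenspaces of $-1$ in the generic fibre.

Suppose $p=3$. By the table, $N$ has a summand $N_0\oplus\Sigma^{18}N_0$ with $N_0=T$ or $T_1(2)$. These two pieces lie in opposite eigenspaces. Applying Lemma 4.1 to each gives (3).

Suppose $p=2$. Then $N$ has a summand $T_1(3)$. The trace of $729/t$ from $\mathcal M_1(3)$ is $2(j-j_0)$. So $\det U$ contains $(1+2a(j-j_0),1)$ for all $a\in A_{\mathfrak m}$. Using $T_1(3)\simeq\Sigma^6T_1(3)$ gives the same elements with the coordinates exchanged. Since $(1+2R)^2\subset Z^\times$, the group $Z^\times\det U$ contains $(1+2A_{\mathfrak m})^2$.

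It also contains $1+\delta^lZ_{\mathfrak m}$. Therefore it contains the kernel of the reduction map
$$Z_{\mathfrak m}^\times\to(\mathbb F_2[j]/j^{2l})^\times.\tag{5}$$

Multiplication by a unit $w$ of the local ring $\pi_0T_1(3)_{\mathfrak m}=A_{\mathfrak m}[t]$ has determinant $(\mathrm Nw,\mathrm Nw)$, where $\mathrm N$ is the norm to $A_{\mathfrak m}$. We claim these elements surject onto the target of (5).

With $y=t+1$, equation (4) reduces modulo 2 to $y^4+jy+j=0$. This defines a separable, totally ramified quartic extension $K'$ of $K=\mathbb F_2((j))$. The difference of two distinct roots is a cube root of $j$. So the Galois group of the polynomial has order divisible by 12, and contains $A_4$. In particular, $K'/K$ has no nontrivial abelian subextension.

By the norm limitation theorem of local class field theory, a finite separable extension has the same norm group as its maximal abelian subextension [Ser]. So the norm $K'^\times\to K^\times$ is onto, and hence so is the norm on units. This proves the claim, and with it (3).

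**The converse.** An equivalence $T(Y)\simeq T(Y')$ gives an isomorphism of $G$-representations $\overline{\mathbb F}_p[Y_x]\cong\overline{\mathbb F}_p[Y'_x]$. Every subgroup $H\le G$ has a normal Sylow $p$-subgroup $Q$ with cyclic quotient. The Brauer quotient of $\overline{\mathbb F}_p[Y_x]$ at $Q$ is $\overline{\mathbb F}_p[Y_x^Q]$. Its Brauer character at a generator of $H/Q$ is $|Y_x^H|$. By Burnside's theorem, these numbers determine the $G$-set. ∎

### 4.4. Proof of Theorem B

The fibre of $\mathcal M_0(n)$ is the set of cyclic subgroups of order $n$ in $x[n]$. We count its orbits; compare [KZ, Theorem 4.13].

Every stabilizer contains $-1$ and is cyclic. Indeed, if an odd prime $\ell$ divides $n$, then the Borel subgroup of $SL_2(\mathbb F_\ell)$ contains neither $Q_8$ nor, when $\ell\ne3$, the group $C_3\rtimes C_4$. The case $\ell=2$ was treated in §4.1. So the stabilizers are $C_2$, $C_4$ or $C_6$.

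An automorphism of order 4 makes $x[n]$ free of rank one over $\mathbb Z[i]/n$. Its stable cyclic subgroups of order $n$ correspond to ring maps $\mathbb Z[i]\to\mathbb Z/n$, so there are $\nu_2$ of them. Likewise an automorphism of order 3 has $\nu_3$ fixed points.

For $p=3$, an element of order 4 fixes one point of $G/C_4$, and an element of order 3 fixes two points of $G/C_6$. So there are $\nu_2$ orbits $G/C_4$ and $\nu_3/2$ orbits $G/C_6$.

For $p=2$, the corresponding numbers of fixed points are two and one. So there are $\nu_2/2$ orbits $G/C_4$ and $\nu_3$ orbits $G/C_6$.

In both cases the remaining points form $m$ orbits $G/C_2$. Apply Theorem A. ∎

## 5. The compactified theory

From now on $p=3$. We abbreviate $V\otimes\omega^k$ to $V\omega^k$.

### 5.1. Preliminaries

The stack $\overline{\mathcal M}_1(2)$ is the weighted projective line $\mathcal P(2,4)$ with coordinates $b_2,b_4$. Let $f:\mathcal P(2,4)\to\overline{\mathcal M}$ be the forgetful map, and put $F_k=f_*\omega^{-k}$. We use the following standard facts.

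- $F_0$ has a filtration with successive quotients $\mathcal O,\omega^{-2},\omega^{-4}$, beginning with the unit [MO, Lemma 7.1].
- $H^1(F_k)=0$ for $k<6$, and $H^1(F_6)=R$.
- $H^1(\mathcal M,\omega^k)$ is $\mathbb F_3$ for $k\equiv2\pmod{12}$, and zero otherwise [Ba].
- For even $k$, the sheaf $\kappa_*\omega^k$ is $\mathcal O(\lfloor k/12\rfloor)$, except that the degree is one less when $k\equiv2\pmod {12}$.

Put $V^*=V^\vee\omega^{-12}$. The canonical bundles of $\overline{\mathcal M}$ and $\mathcal P(2,4)$ are $\omega^{-10}$ and $\omega^{-6}$. Duality for $f$ gives $F_0^\vee=F_0\omega^4$, so $F_k^*=F_{8-k}$. (The exponent 4 is printed with the opposite sign in [MO, Lemma 7.3].)

Over $\mathcal M$, the map $f$ is finite étale and its source has no higher quasi-coherent cohomology. So $F_k|_{\mathcal M}$ is both projective and injective among vector bundles. It depends only on $k$ mod $4$.

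The open substack $\mathcal U=\{c_4\neq0\}$ is tame with affine coarse space. So neither $\mathcal U$ nor $\mathcal U\cap\mathcal M$ has higher quasi-coherent cohomology.

For vector bundles on $\overline{\mathcal M}$, define
$$e(V',V)=H^1\big(\mathbb P^1_R,\kappa_*\mathcal Hom(V',V)\big).$$
Call a short exact sequence of bundles *locally split* if it splits on $\mathcal M$. It always splits on $\mathcal U$. Any short exact sequence beginning or ending with an $F_k$ is locally split. A locally split sequence gives a six-term exact sequence of groups $\operatorname{Hom}$ and $e$ in either variable, ending in a surjection.

### 5.2. The new bundle

The bundle $\mathcal W=\underline\pi_0W$ is the extension
$$0\to F_6\to\mathcal W\to\mathcal O\to0\tag{6}$$
given by a generator of $H^1(F_6)$.

**Lemma 5.1.** *We have $\mathcal W^*\cong\mathcal W$. There are locally split sequences*
$$0\to\omega^{-12}\to\mathcal W\to F_2\to0,\tag{7}$$
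$$0\to\omega^{-k-12}\to F_{k+4}\oplus\omega^{-k}\to F_k\to0,\tag{8}$$
$$0\to F_{k+6}\to F_{k+4}\oplus F_{k+2}\to F_k\to0.\tag{9}$$
*The rings $\operatorname{End}(F_k)$ and $\operatorname{End}(\mathcal W)$ are local.*

*Proof.* Sequence (9) is the Koszul sequence of $b_2,b_4$.

The locus $b_4=0$ in $\mathcal P(2,4)$ is $B\mu_2$. It maps isomorphically to the cusp $\{\Delta=0\}$ of $\overline{\mathcal M}$. So the cokernel of $b_4:F_4\to F_0$ is $\mathcal O_\infty=\mathcal O/\Delta$, generated by the unit. This gives (8).

Since $\omega^2$ is trivial on the cusp, there is also a sequence $0\to F_6\to F_2\to\mathcal O_\infty\to0$. For any such sequence, the boundary map $H^0(\mathcal O_\infty)\to H^1(F_6)$ is an isomorphism, because $H^*(F_2)=0$. Hence $\mathcal O\times_{\mathcal O_\infty}F_2\cong\mathcal W$. This gives (7).

Dualizing $0\to\mathcal W\to\mathcal O\oplus F_2\to\mathcal O_\infty\to0$ gives
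$$0\to\omega^{-12}\oplus F_6\to\mathcal W^*\to\mathcal O_\infty\to0.$$
By (6) and (7), the quotients of $\mathcal W^*$ by the two summands on the left are $F_2$ and $\mathcal O$. So $\mathcal W^*$ is a fibre product of the same form, and $\mathcal W^*\cong\mathcal W$.

An endomorphism of a bundle on $\overline{\mathcal M}$ has determinant in $R$. So it is invertible if and only if it is invertible at $x$. The fibre of $F_k$ at $x$ is the regular representation of $C_3$, which is indecomposable. Thus $\operatorname{End}(F_k)$ is local.

For the same reason, it suffices to show that $\mathcal W$ is indecomposable over $\overline{\mathbb F}_3$. Work over that field. The fibre $\mathcal W_x$ is the sum of a trivial and a regular representation of $C_3$. So a nontrivial decomposition has summands of ranks 1 and 3. The rank-one summand is some $\omega^i$, by [FO].

Split (6) over $\mathcal M$ to get maps $\mathcal O\to\mathcal W\to\mathcal O$ with composite 1. The part passing through the rank-three summand vanishes at $x$, since the trivial representation is not a summand of the regular one. So $\omega^i$ has a section on $\mathcal M$ that is nonzero at $x$.

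The ring of weakly holomorphic forms is $\overline{\mathbb F}_3[b_2,\Delta^{\pm1}]$, where $b_2$ is the Hasse invariant [De]. Hence $12\mid i$. Then $\omega^i$ or $(\omega^i)^*$ has a nonzero global section. But (6) shows that $H^0(\mathcal W)=0$, and $\mathcal W^*\cong\mathcal W$. This is a contradiction. ∎

### 5.3. A splitting criterion

Call a bundle $V$ on $\overline{\mathcal M}$ *admissible* if $V|_{\mathcal M}$ is a summand of a finite sum of copies of $\mathcal O,\omega^6,F_0,F_2$. Call it *regular* if it is admissible and
$$e(\omega^{-2},V)=e(\omega^{-4},V)=0.$$
Put
$$\Theta=\omega^{-6}\oplus\mathcal W\oplus F_2\oplus F_4\oplus F_6.$$
Then $\Theta^*\cong\Theta$. The facts in §5.1 and sequence (6) show that $\Theta$ is regular.

**Lemma 5.2.** *If $V$ is regular, then $e(\Theta,V)=0$.*

*Proof.* Suppose $V_1\to V_2$ is an isomorphism outside the preimage of a closed subscheme of $\mathbb P^1_R$ that is finite over $R$. Then $e(V_2,V)\to e(V_1,V)$ is onto. Applying this to $c_4$ and then $c_6$ gives $e(\omega^{-6},V)=e(\omega^{-12},V)=0$.

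The bundle $F_2^\vee\otimes V$ has successive quotients $V\omega^6,V\omega^4,V\omega^2$. By admissibility, $R^1\kappa_*$ vanishes on the first two. So $\kappa_*$ is exact on this filtration, and $e(F_2,V)=0$.

Applying the first observation to $b_2$ gives $e(F_4,V)=e(F_6,V)=0$. Finally, (7) gives $e(\mathcal W,V)=0$. ∎

**Lemma 5.3.** *Let $V$ be admissible with $e(\Theta,V)=0$. Then there is a locally split sequence $0\to V_1\to\Theta^{\oplus a}\to V\to0$ with $V_1$ admissible and $e(\Theta,V_1)=0$.*

*Proof.* Choose $\varepsilon:\Theta^{\oplus a}\to V$ whose components generate the $R$-module $\operatorname{Hom}(\Theta,V)$. Let $\mathcal S$ be the class of bundles $N$ such that $e(N,V)=0$ and every map $N\to V$ lifts along $\varepsilon$.

This class contains the summands of $\Theta$ and is closed under finite sums. By the six-term sequence, it contains the kernel of any locally split surjection between two of its members. By (9), it contains $F_k$ for all even $k\geq2$. By (7) and (8), it contains $\omega^{-6i}$ for all $i\geq1$.

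Take a map over $\mathcal M$ from one of $\mathcal O,\omega^6,F_0,F_2$ to $V$. After multiplication by a power of $\Delta$, it extends to a map on $\overline{\mathcal M}$ from a member of $\mathcal S$. So it lifts along $\varepsilon$ over $\mathcal M$. Since $V$ is admissible, $\varepsilon$ has a section over $\mathcal M$.

Along the cusp, the stabilizer $\{\pm1\}$ acts trivially on $V$. Since $\omega^{12}=\kappa^*\mathcal O(1)$, maps from $\omega^{-12i}$ generate $V$ there for large $i$. So $\varepsilon$ is surjective and locally split.

Its kernel $V_1$ is admissible. The map $\operatorname{Hom}(\Theta,\varepsilon)$ is onto and $e(\Theta,\Theta)=0$, so $e(\Theta,V_1)=0$. ∎

**Proposition 5.4.** *If $V$ and $V^*$ are regular, then $V$ is a sum of copies of $\omega^{-6},\mathcal W,F_2,F_4,F_6$.*

*Proof.* Lemma 5.2 gives $e(\Theta,V)=0$ and $e(V,\Theta)=e(\Theta^*,V^*)=0$. Apply Lemma 5.3 to $V$ and then to $V_1$. The second application shows that $e(V,V_1)$ is a quotient of a sum of copies of $e(V,\Theta)$, so it vanishes.

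The identity of $V$ therefore lifts to $\Theta^{\oplus a}$. The five summands of $\Theta$ have local endomorphism rings, so the Krull–Schmidt theorem finishes the proof. ∎

### 5.4. Proof of Theorem C

Let $h:\overline Y=\overline{\mathcal M}_0(n)\to\overline{\mathcal M}$ be the forgetful map. By [HL], $\mathrm{Tmf}_0(n)$ corresponds to a locally free $\mathcal O^{top}$-module with homotopy sheaf $V=h_*\mathcal O$. By Theorem B, both $V$ and $V^*$ are admissible.

**Step 1: cohomology.** The coarse curve $X=X_0(n)$ is smooth and proper over $R$, with geometrically connected fibres [DR]. For even $k$, the pushforward of $\omega^k$ from $\overline Y$ to $X$ is reflexive of rank one, hence a line bundle. Its degree can be computed over $\mathbb C$ [DS, §3.5], and equals
$$\tfrac k2(2g-2+c)+\lfloor k/4\rfloor\nu_2+\lfloor k/3\rfloor\nu_3.$$
By (1), $2g-2+c+\nu_2+\nu_3>0$. So for $k=2,4$ the degree exceeds $2g-2$, and $V$ is regular.

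Duality and the Kodaira–Spencer isomorphism give $V^*=h_*\mathcal O(-\text{cusps})$. This lowers the degrees above by $c$. For $k=4$ the degree still exceeds $2g-2$. For $k=2$ the line bundle is $\Omega_X$ on the generic fibre, and hence everywhere, because the special fibre is an integral principal divisor. Thus
$$e(\omega^{-4},V^*)=0,\qquad e(\omega^{-2},V^*)\cong R.\tag{10}$$

**Step 2: the summand containing the unit.** If $s>0$, then $\nu_3$ is a power of 2. By (1), $\psi\equiv\nu_3\not\equiv0\pmod 3$. So the trace splits $V_0=\mathcal O$ off $V$.

If $s=0$, we show that $V_0=F_0$ splits off. In this case $\overline Y$ is tame, by §4.4. So Step 1 gives $H^1(V\omega^2)=H^1(V\omega^4)=0$. Hence the unit $\mathcal O\to V$ extends to a map $F_0\to V$.

Modulo 3, the bundle $f^*V$ is a sum of line bundles $\omega^{-k_i}$ [M1, Proposition 3.4], and the $k_i$ are even. There are no forms of negative weight on $\overline Y_{\mathbb F_3}$. So the filtration of $F_2$ gives $H^0(V\otimes F_2/3)=0$, and all $k_i\geq0$.

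It follows that $f^*V/3$ has a linear functional taking the unit section to 1. It also follows that $H^1(f^*V^\vee)=0$, by Nakayama's lemma. The functional therefore lifts to $f^*V$, and after rescaling we obtain a map $V\to F_0$ preserving the unit.

The composite $F_0\to V\to F_0$ fixes the unit, which spans the socle of the regular representation $(F_0)_x$. So it is invertible at $x$, and hence invertible.

In both cases we have $V=V_0\oplus V'$ with $e(\omega^{-2},V_0^*)\cong R$. By Step 1 and (10), both $V'$ and $V'^*$ are regular. Proposition 5.4 gives
$$V\cong V_0\oplus(\omega^{-6})^{\oplus a}\oplus\mathcal W^{\oplus b}\oplus F_2^{\oplus m_2}\oplus F_4^{\oplus m_4}\oplus F_6^{\oplus m_6}.\tag{11}$$

**Step 3: multiplicities.** By Theorem B, the groups $H^1(\mathcal M,V\omega^2)$ and $H^1(\mathcal M,V\omega^8)$ both have dimension $s$. Since $\mathcal W|_{\mathcal M}=\mathcal O\oplus F_6$, we get $a=s$ and $b=\max(s-1,0)$.

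The group $H^1(V)$ has rank $g$, and only $F_6$ contributes to this rank. So $m_6=g$.

The group $H^0(V\omega^2)$ has rank $g+c-1$. Only $F_0$ and $F_2$ contribute, each with rank one. This determines $m_2$. Finally, $\operatorname{rk}V=\psi$ and (1) determine $m_4$. The resulting numbers are those in the theorem.

**Step 4: realization.** Let $N$ be the right-hand side in Theorem C. By (11), there is an isomorphism $\underline\pi_0N\cong V$.

Over $\mathcal M$, both $N$ and $\mathrm{Tmf}_0(n)$ are sums of modules $T$, $\Sigma^{36}T$ and $\Sigma^{4i}T_1(2)$. For $\mathrm{Tmf}_0(n)$ this is Theorem B. For $W$ it holds because $\pi_*T_1(2)$ is even.

Every map of zeroth homotopy sheaves between such summands is realized. If one of them is a shift of $T_1(2)$, the descent spectral sequence is concentrated on the zero line. Otherwise this is (F3).

Over $\mathcal U$ and $\mathcal U\cap\mathcal M$, every map is realized uniquely up to homotopy. So the realizations glue to an equivalence $N\simeq\mathrm{Tmf}_0(n)$.

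**Step 5: the three conditions.** By Lemma 5.1, $W$ is indecomposable. If $s\leq1$, the decomposition gives condition 1. If $s\ge2$, then $V$ has the summand $\mathcal W$, which has rank four and a local endomorphism ring. So $V$ is not a sum of bundles of ranks one and three, and condition 1 fails.

The stack $\mathcal M_0(n)_{cub}$ is normal and finite over $\mathcal M_{cub}$ [MO, §5.1]. The complement of $\overline{\mathcal M}$ has codimension two, so its structure sheaf is the pushforward of $V$. Pull back along the finite flat cover $[\operatorname{Spec}R[b_2,b_4]/\mathbb G_m]\to\mathcal M_{cub}$. The result is the graded module $\bigoplus_kH^0(f^*V\omega^k)$. Thus condition 2 holds if and only if $f^*V$ is a sum of powers of $\omega$.

The filtration of $f^*F_k$ splits. So condition 2 holds when $s\leq1$.

Now let $s\ge2$. By (6), $H^0(\mathcal W\omega^k)=0$ for $k=2,0,-2$. The filtration of $F_0$ then gives $H^0(f^*\mathcal W\omega^2)=0$. Modulo 3, however, the Hasse invariant lifts to a nonzero section of $\mathcal W\omega^2$, since $H^1(F_4/3)=0$. Hence $H^1(f^*\mathcal W\omega^2)$ has nonzero 3-torsion. Powers of $\omega$ on $\mathcal P(2,4)$ have torsion-free cohomology, so condition 2 fails. ∎

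Nonliftable weight-two forms modulo 3 at these levels were studied by Kobin and Zureick-Brown [KZ].

## 6. Proof of Theorem D

We work on $\mathcal M$ at $p=3$. Call a bundle *standard* if it is a sum as in Theorem D.

In positive cohomological degrees, $H^*(\mathcal M,\omega^*)$ agrees with $\mathbb F_3[\alpha,\beta,\Delta^{\pm1}]/\alpha^2$, where $\alpha\in H^1(\omega^2)$ and $\beta\in H^2(\omega^6)$. There are exact sequences [M1, §4; MO, Lemma 7.1]
$$0\to\mathcal O\to F_0\to E_\alpha\omega^{-2}\to0,\qquad0\to E_\alpha\to F_0\to\omega^{-4}\to0.\tag{12}$$
The higher cohomology groups of a coherent sheaf are finitely generated $A$-modules. They are supported at $\mathfrak m$, because $\mathcal M$ is tame elsewhere.

**Step 1: stable cohomology is free.** Every bundle $V$ is both a subbundle and a quotient of $f_*f^*V$, which is a summand of a sum of bundles $F_k$. So vector bundles form a Frobenius exact category whose projectives are these summands. In its triangulated stable category, put
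$$\widehat H^{i,k}(V)=\underline{\operatorname{Hom}}(\omega^{-k},V[i]).$$
For $i>0$ this is $H^i(V\omega^k)$.

By (12), $E_\alpha\cong\omega^2[1]$ and $\mathcal O[2]\cong\omega^{-6}$. So $\beta$ is invertible, and
$$\widehat H(\mathcal O)=\mathbb F_3[\beta^{\pm1},\Delta^{\pm1}][\alpha]/\alpha^2.$$

Consider the triangle $\mathcal O\to E_\alpha\to\omega^{-2}\xrightarrow{\alpha}\mathcal O[1]$. Its middle map lies in $\widehat H^{-1,-4}(\mathcal O)=\mathbb F_3\cdot\alpha\beta^{-1}$. Tensoring with $V$ shows that $\ker\alpha=\operatorname{im}\alpha$ on $\widehat H(V)$. Hence $\widehat H(V)$ is free over $\widehat H(\mathcal O)$.

Its rank is finite, since each bidegree is finite and there are finitely many bidegrees up to periodicity. Choose a basis in cohomological degrees $0$ and $-1$. This gives a map $V_0\to V$ from a standard bundle, whose cone $Q$ satisfies $\widehat H(Q)=0$.

**Step 2: $Q$ is projective.** The regular sequence $(3,b_2)$ cuts out the supersingular locus, which is $BG$ over $\overline{\mathbb F}_3$. The two long exact sequences give $H^1(G,Q_x\omega_x^k)=0$ for all $k$. Summing over $k$ mod $4$ gives $H^1(C_3,Q_x)=0$. So $Q_x$ is free over $C_3$, and is therefore a projective $G$-representation.

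Let $V'$ be any bundle and put $N'=Q^\vee\otimes V'$. Then $H^1(N'\omega^k/(3,b_2))=0$ for all $k$. So $b_2$ acts surjectively on $H^1(N'\omega^*/3)$. It also acts nilpotently, since $j\equiv b_2^6/\Delta$ modulo 3. These groups therefore vanish, and Nakayama's lemma gives $H^1(N')=0$.

Thus $Q$ is projective, and $V$ is stably isomorphic to $V_0$. In particular, $V$ is a summand of a standard bundle.

**Step 3: patching.** Let $\mathcal C$ be the category of vector bundles on $\mathcal M$. After splitting $V$ into eigenbundles for $-1$ and twisting by $\omega$, we may assume that $-1$ acts trivially and $V\ne0$.

The fibres of $\mathcal O,E_\alpha,F_0$ at $x$ are the indecomposable $C_3$-representations of dimensions $1,2,3$. An endomorphism in $\mathcal C_{\mathfrak m}$ is invertible if and only if it is invertible at $x$. So these bundles and their twists have local endomorphism rings in $\mathcal C_{\mathfrak m}$. By Krull–Schmidt, $V\cong N$ in $\mathcal C_{\mathfrak m}$ for some standard bundle $N$. By Lemma 3.2(a), both are free on $\mathcal M_B$.

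Multiplication by $j$ on $\mathcal O$ factors through $E_\alpha$, because $j\alpha=0$. Multiplication by $j-768$ factors through $F_0$, by the trace computation in Lemma 4.1. So, whichever summands $N$ has, some map $j-j_0:\omega^k\to\omega^k$ with $j_0\in3R$ factors through $N$. This gives (3), and Proposition 3.3 shows that $V\cong N$. ∎
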